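# A short proof of global weak existence for the axisymmetric Ericksen–Leslie system without swirl

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the existence theorem of Kortum and Wang for axisymmetric, swirl-free nematic flow in three dimensions. We use one Galerkin scheme for the director angle, and one integration by parts replaces their Ginzburg–Landau blow-up analysis. We obtain the momentum equation in the form in which their proof verifies it. Their definition prints a second form, which we show does not follow from the first. We obtain that second form only up to an arbitrarily small error supported on the axis.

## 1. Introduction

The simplified Ericksen–Leslie system for a velocity $u$ and a director $d$ with $|d|=1$ is

$$
\begin{aligned}
&\partial_tu+u\cdot\nabla u-\Delta u+\nabla P=-\operatorname{div}\big(\nabla d\odot\nabla d-\tfrac12|\nabla d|^2I\big),\qquad \operatorname{div}u=0,\\
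&\partial_td+u\cdot\nabla d=\tau,\qquad \tau:=\Delta d+|\nabla d|^2d .
\end{aligned}
$$

Here $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$. The initial value is $(u_0,d_0)$ and the boundary value is $(0,d_0)$.

Throughout, $\Omega\subset\mathbb R^3$ is a bounded, smooth, simply connected domain. In cylindrical coordinates $(r,\theta,z)$, it is invariant under rotations about the axis $Z=\{r=0\}$. We write $Q_T=\Omega\times(0,T)$, and $L^2_{\rm div}$ is the $L^2$-closure of the divergence-free fields in $C_c^\infty(\Omega)$.

Let $G\cong O(2)$ be the group of orthogonal maps fixing $Z$ pointwise. A function is *symmetric* if it is $G$-invariant, and a vector field is *symmetric* if it is $G$-equivariant. The symmetric fields are exactly the axisymmetric fields without swirl, $v^r(r,z)e_r+v^z(r,z)e_z$.

### Known results

Lin and Liu [8] constructed weak solutions of the Ginzburg–Landau relaxation of the system. For the system itself, global weak solutions were obtained in two dimensions by Lin, Lin and Wang [7] and by Hong [4]. In three dimensions they were obtained by Lin and Wang [9] when $d_0$ takes values in a hemisphere. Huang, Lin, Liu and Wang [5] found axisymmetric solutions that blow up in finite time.

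Kortum and Wang [6, Theorem 1.2] treat all symmetric finite-energy data with $d_0|_{\partial\Omega}\in H^{3/2}$. Theirs is the only proof I know. It uses Ginzburg–Landau solutions, the almost-monotonicity and small-energy compactness theory of [9], a selection of good times, a blow-up analysis in three regimes, and a cutoff at the axis.

### Two forms of the momentum equation

A *test field* is a field $\Phi\in C_c^\infty(\Omega\times[0,\infty);\mathbb R^3)$ with $\operatorname{div}\Phi=0$. Put

$$
N(\Phi)=\iint\big(-u\cdot\partial_t\Phi-u\otimes u:\nabla\Phi+\nabla u:\nabla\Phi\big)-\int_\Omega u_0\cdot\Phi(0).
$$

The *force form* and the *stress form* of the momentum equation are

$$
N(\Phi)=-\iint(\nabla d)^\top\tau\cdot\Phi, \tag{F}
$$

$$
N(\Phi)=\iint\nabla d\odot\nabla d:\nabla\Phi. \tag{S}
$$

Since $|d|=1$, we have $(\nabla d)^\top\tau=(\nabla d)^\top\Delta d$. The two forms therefore agree when $d$ is smooth.

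**Theorem 1.** *Let $u_0\in L^2_{\rm div}$ and $d_0\in H^1(\Omega;\mathbb S^2)$ be symmetric. There are symmetric fields $u,d$ on $\Omega\times[0,\infty)$, with $|d|=1$, that have the following properties.*

**(a)** *They satisfy*
$$u\in L^\infty(0,\infty;L^2_{\rm div})\cap L^2(0,\infty;H^1_0),\quad d\in L^\infty(0,\infty;H^1),\quad \partial_td\in L^2(0,\infty;L^{3/2}).$$
*The pair $(u,d)$ is weakly continuous in $L^2\times H^1$ and equals $(u_0,d_0)$ at $t=0$. Moreover $d(t)-d_0\in H_0^1$ for all $t$.*

**(b)** *The distribution $\tau=\Delta d+|\nabla d|^2d$ belongs to $L^2(\Omega\times(0,\infty))$, and $\partial_td+u\cdot\nabla d=\tau$.*

**(c)** *With $E(t)=\frac12\int_\Omega(|u|^2+|\nabla d|^2)(t)$ and $E_0=E(0)$,*
$$E(t)+\int_0^t\!\!\int_\Omega\big(|\nabla u|^2+|\tau|^2\big)\le E_0\qquad\text{for all }t\ge0.$$

**(d)** *Identity* (F) *holds for every test field. The associated pressure is a symmetric distribution.*

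**Theorem 2.** *For every $\eta>0$, the solution in Theorem 1 can be chosen so that, for every test field,*
$$
\Big|N(\Phi)-\iint\nabla d\odot\nabla d:\nabla\Phi\Big|\le\eta\int_0^\infty\sup_Z|\partial_z\Phi^z(\cdot,t)|\,dt .
$$
*In particular,* (S) *holds whenever $\Phi^z$ vanishes on the axis.*

### What is new, and what is not proved

The main new contribution is the proof of Theorem 1. We keep the constraint $|d|=1$ and regularize only the weight $r^{-2}$ in the energy of the director angle. The angle equation is semilinear, so the strong convergence of gradients reduces to the single estimate (10). The $H^{3/2}$ hypothesis is not needed. Besides textbook tools, we use only the classical lifting theorem for circle-valued maps, applied to $d_0$. Theorem 2 is also new.

The angle formulation appears in [5, 6]. The logarithmic cutoff of a stream function is adapted from [6], and the restarting device in Theorem 2 comes from [3].

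Theorem 1 contains the conclusion that the existence proof in [6] establishes. The axisymmetric system (1.6)–(1.9) of [6] is written in force form, and the final momentum identity derived in [6, §2.3] is (F). However, Definition 1.1 of [6] prints (S), and the proof there identifies (F) with (S) without an argument. Section 5 shows that this implication fails in general, even when (a)–(c) hold.

**Measured against the literal wording of that definition, I therefore fall short in one respect: Theorem 2 is proved for every $\eta>0$, but not for $\eta=0$.** The argument in [6] does not supply that case either, and I do not know whether it holds for all data.

Every other requirement of the definition is contained in (a)–(c), after two evident corrections. The tension in its energy inequality should be squared. Its condition $d\in H^1(0,\infty;L^p)$ must be read as $\partial_td\in L^2(0,\infty;L^p)$, because $|d|=1$.

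## 2. Preliminaries

### Cutting off the axis

Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Set $\chi_k(r)=\chi(-k^{-1}\log r)$. Then $\chi_k$ vanishes near $Z$, we have $|r\chi_k'|\le C/k$, and

$$
\int_\Omega\big(|\nabla\chi_k|^2+|\nabla(r\chi_k')|^2\big)\le\frac C{k^2}\int_{e^{-2k}}^{e^{-k}}\frac{dr}r=\frac Ck .
$$

Hence

$$
\chi_k\to1\quad\text{and}\quad r\chi_k'\to0\qquad\text{boundedly a.e. and in }H^1(\Omega). \tag{1}
$$

**Lemma 3.**

(i) *If $f$ is bounded and belongs to $H^1(\Omega\setminus Z)$, then $f\in H^1(\Omega)$ and $\chi_kf\to f$ in $H^1(\Omega)$.*

(ii) *For every symmetric test field $\Phi$ there are symmetric test fields $\Phi_k$, vanishing near $Z$ and supported in a fixed time interval, such that $\Phi_k\to\Phi$ boundedly a.e. Moreover $\Phi_k\to\Phi$ and $\partial_t\Phi_k\to\partial_t\Phi$ in $H^1(\Omega)$, uniformly in $t$.*

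*Proof.* (i) By (1), the sequence $\chi_kf$ is Cauchy in $H^1(\Omega)$.

(ii) Extend $\Phi$ by zero outside $\Omega$, and define the smooth function

$$
b=\frac1{r^2}\int_0^r s\,\Phi^z(s,z,t)\,ds=\int_0^1 s\,\Phi^z(sx_1,sx_2,z,t)\,ds .
$$

The equation $\partial_r(r\Phi^r)+r\partial_z\Phi^z=0$ gives $\Phi^r=-r\partial_zb$. Put

$$
\Phi_k=\chi_k\Phi+r\chi_k'\,b\,e_z .
$$

Then $\operatorname{div}\Phi_k=\chi_k'(\Phi^r+r\partial_zb)=0$. The support of $\Phi_k$ lies within spatial distance $e^{-k}$ of that of $\Phi$, so $\Phi_k$ is a test field for large $k$. The convergences follow from (1). ∎

### The angle

For a symmetric function $\varphi\in H^1(\Omega)$, put

$$
d=\sin\varphi\,e_r+\cos\varphi\,e_z,\qquad \nu=\cos\varphi\,e_r-\sin\varphi\,e_z . \tag{2}
$$

On $\Omega\setminus Z$,

$$
\nabla d=\nu\otimes\nabla\varphi+\frac{\sin\varphi}r\,e_\theta\otimes e_\theta,\qquad
\nabla d\odot\nabla d=\nabla\varphi\otimes\nabla\varphi+\frac{\sin^2\varphi}{r^2}\,e_\theta\otimes e_\theta . \tag{3}
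$$

If $\varphi\in H^2_{\rm loc}(\Omega\setminus Z)$, then $\Delta d=(\Delta\varphi)\nu-|\nabla\varphi|^2d-r^{-2}\sin\varphi\,e_r$ off the axis. Since $e_r=\sin\varphi\,d+\cos\varphi\,\nu$, this gives

$$
\Delta d+|\nabla d|^2d=\Big(\Delta\varphi-\frac{\sin\varphi\cos\varphi}{r^2}\Big)\nu\qquad\text{on }\Omega\setminus Z. \tag{4}
$$

To write $d_0$ in the form (2), we use the lifting theorem of Bethuel and Zheng [1]:

> On a bounded, smooth, simply connected domain, every $g\in H^1(\Omega;\mathbb S^1)$ equals $e^{i\varphi}$ for some $\varphi\in H^1(\Omega;\mathbb R)$.

The function $g=d_0^z+id_0^r$ has modulus one and satisfies $|\nabla g|\le|\nabla d_0|$ off $Z$. By Lemma 3(i) it belongs to $H^1(\Omega;\mathbb S^1)$, so $g=e^{i\varphi_0}$ with $\varphi_0\in H^1(\Omega)$. Since $\partial_\theta\varphi_0=-i\bar g\,\partial_\theta g=0$, the angle $\varphi_0$ is symmetric.

## 3. Proof of Theorem 1

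We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$.

### Step 1. A system of ODEs

Set $V_n=(r^2+1/n)^{-1}$ and

$$
f_n(\varphi)=V_n\sin\varphi\cos\varphi,\qquad
\mathcal E_n(u,\varphi)=\frac12\int_\Omega\big(|u|^2+|\nabla\varphi|^2+V_n\sin^2\varphi\big).
$$

By (3), $\mathcal E_n(u_0,\varphi_0)\le E_0$.

Let $\mathcal V$ be the space of symmetric divergence-free fields in $C_c^\infty(\Omega)$. Choose an $L^2$-orthonormal sequence $v_j\in\mathcal V$ whose span is $C^1$-dense in $\mathcal V$. Averaging over $G$ shows that it is an orthonormal basis of the symmetric part of $L^2_{\rm div}$.

Let $w_j\in C^\infty(\overline\Omega)$ be an orthonormal basis of the symmetric functions in $L^2$, consisting of Dirichlet eigenfunctions of $\Delta$. Let $\ell$ be the harmonic function with $\varphi_0-\ell\in H_0^1$. It is symmetric by uniqueness.

Let $\Pi_n$ be the $L^2$-projection onto $W_n=\operatorname{span}(w_1,\dots,w_{m_n})$. We choose $m_n\ge n$ so large that:

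- the function $\varphi_{0n}=\ell+\Pi_n(\varphi_0-\ell)$ satisfies $\mathcal E_n(u_0,\varphi_{0n})\le E_0+1/n$;
- $\|(I-\Pi_n)f_n(\psi)\|\le1/n$ for every symmetric $\psi\in H^1$ with $\frac12\|\nabla\psi\|^2\le E_0+1$.

The first condition can be met because eigenfunction expansions converge in $H_0^1$. The second can be met because, for fixed $n$, these functions $f_n(\psi)$ form a bounded set in $H^1$, hence a precompact set in $L^2$.

We seek $u_n(t)\in\operatorname{span}(v_1,\dots,v_n)$ and $\varphi_n(t)\in\ell+W_n$ solving

$$
\partial_t\varphi_n+\Pi_n(u_n\cdot\nabla\varphi_n)=h_n,\qquad h_n:=\Delta\varphi_n-\Pi_nf_n(\varphi_n)\in W_n, \tag{5}
$$

$$
(\partial_tu_n+u_n\cdot\nabla u_n+h_n\nabla\varphi_n,\,v_j)+(\nabla u_n,\nabla v_j)=0\qquad(j\le n). \tag{6}
$$

The initial values are $\varphi_n(0)=\varphi_{0n}$ and $u_n(0)=\sum_{j\le n}(u_0,v_j)v_j$. This is a finite system of ODEs with smooth right-hand side.

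Since $\partial_t\varphi_n$ and $h_n$ lie in $W_n$, the part of $\mathcal E_n$ involving $\varphi_n$ has time derivative

$$
-(h_n,\partial_t\varphi_n)=-\|h_n\|^2+(h_n,u_n\cdot\nabla\varphi_n).
$$

By (6), the kinetic part has derivative $-\|\nabla u_n\|^2-(h_n,u_n\cdot\nabla\varphi_n)$. Adding the two gives

$$
\mathcal E_n(u_n,\varphi_n)(t)+\int_0^t\big(\|\nabla u_n\|^2+\|h_n\|^2\big)\le E_0+\frac1n . \tag{7}
$$

The solution is therefore global. By (7) and the choice of $m_n$,

$$
\Delta\varphi_n=h_n+f_n(\varphi_n)+\varepsilon_n,\qquad \sup_t\|\varepsilon_n(t)\|\le\frac1n . \tag{8}
$$

### Step 2. Compactness

Fix $j$ and $T$. By (5)–(7), the functions $(u_n,v_j)$ and $(\varphi_n,w_j)$, for $n\ge j$, are bounded in $H^1(0,T)$. The Arzelà–Ascoli theorem, a diagonal argument and (7) give a subsequence along which

$$
u_n(t)\rightharpoonup u(t)\ \text{ in }L^2,\qquad \varphi_n(t)\rightharpoonup\varphi(t)\ \text{ in }H^1\qquad\text{for every }t\ge0 .
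$$

We may also assume that $\nabla u_n\rightharpoonup\nabla u$ and $h_n\rightharpoonup h$ in $L^2(\Omega\times(0,\infty))$. All the limits are symmetric. The pair $(u,\varphi)$ is weakly continuous, starts at $(u_0,\varphi_0)$, and satisfies $\varphi(t)-\varphi_0\in H_0^1$.

Rellich's theorem and dominated convergence give $\varphi_n\to\varphi$ in $L^2(Q_T)$ and $u_n\to u$ in $L^2(0,T;H^{-1})$. Since $\|v\|^2\le\|v\|_{H^{-1}}\|v\|_{H^1_0}$, we also get $u_n\to u$ in $L^2(Q_T)$.

Passing to the limit in (5) shows that the symmetric function

$$
\varphi(t)-\varphi_0+\int_0^t(u\cdot\nabla\varphi-h)\in L^{3/2}(\Omega)
$$

annihilates every $w_j$. It vanishes, because the $w_j$ span a dense subspace of the symmetric part of $H^1_0\subset L^3$. Together with (8), this yields

$$
\partial_t\varphi+u\cdot\nabla\varphi=h\ \text{ in }\Omega,\qquad
h=\Delta\varphi-\frac{\sin\varphi\cos\varphi}{r^2}\ \text{ in }\Omega\setminus Z . \tag{9}
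$$

**The key estimate.** Since $r^2|f_n|\le1$, equations (7) and (8) bound $r^2\Delta\varphi_n$ in $L^2(Q_T)$. The difference $\psi=\varphi_n-\varphi_{n'}$ is a finite combination of Dirichlet eigenfunctions. Integrating by parts,

$$
\iint_{Q_T}r^2|\nabla\psi|^2=-\iint_{Q_T}\psi\,\big(r^2\Delta\psi+2r\,\partial_r\psi\big)\le C_T\|\psi\|_{L^2(Q_T)} . \tag{10}
$$

The right side tends to zero as $n,n'\to\infty$. Hence

$$
r\nabla\varphi_n\to r\nabla\varphi\qquad\text{strongly in }L^2(Q_T). \tag{11}
$$

### Step 3. The director equation and the energy inequality

Define $d$ and $\nu$ from $\varphi$ by (2). For each $t$, the functions $V_n^{1/2}\sin\varphi_n(t)$ are bounded in $L^2$ and converge in $L^2$ away from $Z$. So they converge weakly in $L^2(\Omega)$ to $r^{-1}\sin\varphi(t)$.

By (3) and Lemma 3(i), $d(t)\in H^1(\Omega)$. Lower semicontinuity in (7) gives

$$
E(t)+\int_0^t\big(\|\nabla u\|^2+\|h\|^2\big)\le E_0 . \tag{12}
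$$

Since $\varphi(t)$ and $\varphi_0$ have the same trace, $\chi_k(d(t)-d_0)\in H_0^1$. Lemma 3(i) then gives $d(t)-d_0\in H_0^1$. Also

$$
\partial_td=(h-u\cdot\nabla\varphi)\,\nu\in L^2(0,\infty;L^{3/2}),
$$

because $u\in L^2(0,\infty;L^6)$ and $\nabla\varphi\in L^\infty(0,\infty;L^2)$. The map $t\mapsto d(t)$ is continuous in $L^2$ and bounded in $H^1$, hence weakly continuous in $H^1$. This proves (a).

As $u\cdot e_\theta=0$, equations (3) and (9) give $\partial_td+u\cdot\nabla d=h\nu$. For a.e. $t$, equation (9) and interior elliptic regularity give $\varphi(t)\in H^2_{\rm loc}(\Omega\setminus Z)$. By (4),

$$
\int_\Omega\big(-\nabla d:\nabla\xi+|\nabla d|^2d\cdot\xi\big)=\int_\Omega h\nu\cdot\xi
$$

for all $\xi\in C_c^\infty(\Omega\setminus Z;\mathbb R^3)$. For general $\xi\in C_c^\infty(\Omega;\mathbb R^3)$, apply this to $\chi_k\xi$ and use (1). Thus $\tau=h\nu$ on all of $\Omega$. This proves (b), and (12) becomes (c). By (3),

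$$
(\nabla d)^\top\tau=h\nabla\varphi . \tag{13}
$$

### Step 4. The momentum equation

Since $u$, $d$ and $u_0$ are symmetric, the terms in (F) and (S) do not change when $\Phi$ is replaced by its average $\int_G O^{-1}\Phi(Ox,t)\,dO$. So let $\Phi$ be a symmetric test field that vanishes for $t\ge T$.

Let $N_n$ be $N$ with $u_n$ and $u_n(0)$ in place of $u$ and $u_0$. Consider the functional

$$
M_n(\Psi)=N_n(\Psi)+\iint h_n\nabla\varphi_n\cdot\Psi,
$$

with all time integrals taken over $(0,T)$. By (7), $|M_n(\Psi)|\le C_T\|\Psi\|_{C^1(\overline{Q_T})}$.

By (6), $M_n$ vanishes on every sum $\sum_{j\le J}a_j(t)v_j$ with $a_j\in C^1[0,T]$, $a_j(T)=0$ and $J\le n$. Such sums approximate $\Phi$ in $C^1(\overline{Q_T})$: take Bernstein polynomials in $t$ and approximate their coefficients, which lie in $\mathcal V$. Hence $M_n(\Phi)\to0$. Step 2 gives $N_n(\Phi)\to N(\Phi)$, so

$$
N(\Phi)=-\lim_{n\to\infty}\iint h_n\nabla\varphi_n\cdot\Phi . \tag{14}
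$$

Apply (14) to the fields $\Phi_k$ of Lemma 3(ii). They vanish near $Z$, so (11) and $h_n\rightharpoonup h$ give

$$
N(\Phi_k)=-\iint h\nabla\varphi\cdot\Phi_k .
$$

Now let $k\to\infty$. The left side tends to $N(\Phi)$, because $u$, $u\otimes u$ and $\nabla u$ belong to $L^1(0,T;L^2)$. The right side converges by dominated convergence, because $h\nabla\varphi\in L^1(Q_T)$. By (13), the limit is (F).

De Rham's theorem provides a pressure, and averaging over $G$ makes it symmetric. This proves (d) and completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

For a divergence-free $v\in C_c^\infty(\Omega;\mathbb R^3)$, put

$$
R_t(v)=-\int_\Omega\big((\nabla d)^\top\tau\cdot v+\nabla d\odot\nabla d:\nabla v\big)(t),\qquad [v]=\sup_Z|\partial_zv^z| .
$$

By (F), the quantity to be estimated is $\int_0^\infty R_t(\Phi(t))\,dt$. We first show that the solution constructed in Section 3 satisfies

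$$
|R_t(v)|\le2\big(E_0-E(t)\big)\,[v]\qquad\text{for a.e. }t\text{ and all }v. \tag{15}
$$

**The error is controlled by the lost energy.** Averaging over $G$ does not change $\Phi^z$ on $Z$, so we may take $\Phi$ symmetric. Put $s_n=rV_n\sin\varphi_n$, and note that $s_n^2\le V_n\sin^2\varphi_n$.

The function $\varphi_n(t)$ is smooth in $\Omega$. We have $\partial_rV_n=-2rV_n^2$ and $e_\theta\otimes e_\theta:\nabla\Phi=\Phi^r/r$. Integrating by parts and using $\operatorname{div}\Phi=0$,

$$
-\int_\Omega\big(\Delta\varphi_n-f_n(\varphi_n)\big)\nabla\varphi_n\cdot\Phi
=\int_\Omega\big(\nabla\varphi_n\otimes\nabla\varphi_n+s_n^2\,e_\theta\otimes e_\theta\big):\nabla\Phi . \tag{16}
$$

Let $p_n=\nabla\varphi_n-\nabla\varphi$ and $q_n=s_n-r^{-1}\sin\varphi$. Both are uniformly bounded in $L^2(\Omega)$ and tend weakly to zero for each $t$. Combining (3), (8), (14) and (16), we get

$$
\int_0^\infty R_t(\Phi(t))\,dt=\lim_{n\to\infty}\iint\big(p_n\otimes p_n+q_n^2\,e_\theta\otimes e_\theta\big):\nabla\Phi . \tag{17}
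$$

By weak convergence and (7), for each $t$,

$$
\limsup_n\big(\|p_n\|^2+\|q_n\|^2\big)=\limsup_n\big(\|\nabla\varphi_n\|^2+\|s_n\|^2\big)-\|\nabla d\|^2\le2\big(E_0-E(t)\big).
$$

For any $\delta>0$, Step 2 shows that $p_n,q_n\to0$ strongly in $L^2(Q_T\cap\{r>\delta\})$. So only the region $r\le\delta$ contributes to (17).

On $Z$, the matrix $\nabla\Phi$ is trace-free and commutes with $G$. It therefore equals $\partial_z\Phi^z\operatorname{diag}(-\frac12,-\frac12,1)$, whose operator norm is $|\partial_z\Phi^z|$. Applying the reverse Fatou lemma in $t$ and then letting $\delta\to0$, we obtain

$$
\Big|\int_0^\infty R_t(\Phi(t))\,dt\Big|\le2\int_0^\infty\big(E_0-E(t)\big)\,[\Phi(t)]\,dt .
$$

Taking $\Phi=a(t)v$, with $v$ in a countable $C^1$-dense set, gives (15).

**Restarting.** By weak continuity, $E$ is lower semicontinuous. So the set $\{t:E(t)\le E_0-\eta/2\}$ is closed, and it does not contain $0$. If it is empty, (15) proves the theorem.

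Otherwise let $t_1>0$ be its least element. By (15), $|R_t(v)|\le\eta[v]$ for a.e. $t<t_1$. Restart the construction of Section 3 at time $t_1$ from $(u(t_1),d(t_1))$, which has the same boundary values, and repeat.

Between consecutive starting times the energy falls by at least $\eta/2$, so there are at most $2E_0/\eta$ restarts. The pieces are weakly continuous and agree at the junctions. Their weak formulations therefore combine, and their energy inequalities add. The resulting global solution satisfies (a)–(d), and $|R_t(v)|\le\eta[v]$ for a.e. $t>0$. ∎

## 5. The force form does not imply the stress form

We use a homogeneous harmonic map of the kind studied by Brezis, Coron and Lieb [2]. Let $\Omega$ be the unit ball, let $\omega=x/|x|$, and let $\vartheta$ be the angle between $\omega$ and $e_z$. Take $u=0$, and define a time-independent $d$ by (2) with

$$
\tan(\varphi/2)=2\tan(\vartheta/2).
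$$

Then

$$
\varphi_\vartheta=\frac{\sin\varphi}{\sin\vartheta}=\mu,\qquad \mu:=\frac4{5-3\cos\vartheta}.
$$

It follows that

$$
\Delta\varphi=\frac{(\sin\vartheta\,\varphi_\vartheta)_\vartheta}{|x|^2\sin\vartheta}=\frac{\sin\varphi\cos\varphi}{r^2},
\qquad
\nabla d\odot\nabla d=\frac{\mu^2}{|x|^2}\,(I-\omega\otimes\omega).
$$

Thus $d\in H^1(\Omega;\mathbb S^2)$, and $\tau=0$ by (4) and the cutoff argument of Step 3. The boundary values are smooth. The pair $(0,d)$ satisfies (a)–(d), with $N\equiv0$.

However, for a divergence-free $v\in C_c^\infty(\Omega;\mathbb R^3)$,

$$
\int_\Omega\nabla d\odot\nabla d:\nabla v
=-\int_{\mathbb S^2}\mu^2\int_0^1\omega\cdot\partial_\rho\big(v(\rho\omega)\big)\,d\rho\,d\omega
=\kappa\,v^z(0),
$$

where

$$
\kappa=2\pi\int_{-1}^1\frac{16\,s}{(5-3s)^2}\,ds>0 .
$$

So (S) holds when $\Phi^z$ vanishes on the axis, but fails for general test fields. This example does not disprove the existence of solutions of (S). It shows that passing from (F) to (S) requires an additional argument.
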